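\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}

\title[Constant curvature and a single Hodge Laplacian]{Constant positive curvature and the spectrum of a single Hodge Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of the Hodge Laplacian on $p$-forms on a spherical space form lie in two families, one for each tangential scattering channel of the cone over it. We show that the spectrum alone separates these channels, by studying the second symbol of the wave group at time $2\pi$. As a consequence, the $p$-form spectrum of a closed $n$-manifold determines whether it has constant positive curvature when $4\le p\le n-4$ and $|n-2p|\ge2$, apart from at most one explicit pair of degrees $\{p,n-p\}$ in each dimension. In particular, for every $p\ge4$ the round sphere $S^n$ is determined by its $p$-form spectrum in all dimensions $n>5p$. For such $p$ this was previously known in only finitely many dimensions. For odd-dimensional spheres we reach all degrees $2\le p\le n-2$, with the same exception.
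\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Patodi \cite{Pat} says that the spectra of the Hodge Laplacian in degrees $0$, $1$ and $2$ together determine whether a closed manifold has constant curvature. Whether the spectrum in one degree $p$ suffices, and in particular whether it determines the round sphere, has been studied since the work of Tanno \cite{T73,T74}. The known arguments need the third heat coefficient to be a definite quadratic form in the curvature. For fixed $p$ this fails in all large dimensions, and it also fails in a wide band around the middle degree. The purpose of this paper is to answer the question in these ranges, leaving out only a bounded number of degrees in each dimension.

The additional information comes from the Hodge decomposition. Charalambous and Waters \cite{CW} show that co-closed $p$-forms on a cone with $n$-dimensional cross-section $N$ scatter in two tangential channels. Up to constant phases, the scattering matrix is $e^{-i\pi\ell}$, where
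\begin{equation}\label{channels}
\ell=\sqrt{\Delta_p+\left(\tfrac{n-1}2-p\right)^2}\qquad\text{and}\qquad
\ell=\sqrt{\Delta_p+\left(\tfrac{n+1}2-p\right)^2}
\end{equation}
on the coexact and the exact forms of $N$, respectively. Its principal symbol combines parallel transport with the Hodge projections, and the two shifts enter one order lower. We use these shifts as labels. On a spherical space form, $\ell$ has its spectrum in $\frac{n-1}2+\Z$ in both channels, so the channel of an eigenvalue can be read from its value. If the labels remain correct on an isospectral manifold, then one spectrum supplies two sets of heat invariants.

Let $N$ be a closed connected Riemannian manifold with the $p$-form spectrum of an $n$-dimensional spherical space form of curvature $1$. Theorem~\ref{main} states that $N$ has constant curvature $1$, provided
\begin{equation}\label{range}
4\le p\le n-4,\qquad |n-2p|\ge2,
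\end{equation}
and $(n,p)$ is not \emph{exceptional} in the sense of Definition~\ref{def:exc}. No assumption is made on the topology or curvature of $N$. In each dimension at most one $p<n/2$ is exceptional, and in the range \eqref{range} it satisfies
\begin{equation}\label{window}
n^2-n<6p(n-p)<n^2+\tfrac n4+1 .
\end{equation}

The earlier results are as follows. The sphere is determined by its spectrum on functions for $n\le6$ \cite{T73}. Constant curvature is determined by the spectrum on $1$-forms for $n=2,3$ and $16\le n\le93$ \cite{T74}, and by the spectrum on $2$-forms for $n=2,3,6,7,14$ and $17\le n\le178$ \cite{TK}. Tsagas \cite{Ts} found in each dimension a degree which determines the sphere, and the definiteness of the third heat coefficient is analysed in \cite{ST}. Results for a fixed degree in all dimensions are known under additional structure. Goldberg and Gauchman \cite{GG} treat $2$-forms on Sasakian manifolds. Liu and Xu \cite{LX}, following work of Li \cite{Li} and others, prove that every single Hodge spectrum determines $\mathbb{CP}^n$ among K\"ahler manifolds. Their paper is the closest to ours in method, since it also uses the periodicity of the geodesic flow and the holonomy of closed geodesics.

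Our proof starts from the theory of eigenvalue clusters of Duistermaat--Guillemin, Weinstein and Colin de Verdi\`ere \cite{DG,W77,CdV}, which Zelditch \cite{Ze} applied to the scalar problem. The projection onto one family of eigenvalues is a pseudodifferential operator, but a priori it may mix exact and coexact forms. We show that its symbol is the restriction of a quadratic expression in derivations of the exterior algebra. Such an expression is very rigid if it is a projection in two adjacent degrees, and this excludes mixing. The rigidity statement is reminiscent of the theory of low-degree Boolean functions on slices of the cube \cite{FI}.

A second part of the paper treats the round sphere in the degrees $2$, $3$ and $(n-1)/2$ and their duals, where the algebraic argument does not apply. There the channels are separated by the arithmetic of the multiplicities; see Theorem~\ref{sphere}. The cases that we do not settle are listed in Section~\ref{sec:disc}.

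\section{Methods}

\subsection{The two channels on a space form}

Throughout, $N$ is closed and connected, $n=\dim N\ge5$ and $m=n-1$. We write $\Delta$ for the Hodge Laplacian on forms of all degrees and $\Delta_p$ for its restriction to $p$-forms. We allow forms with values in the orientation line bundle, which changes none of the local computations. The Hodge star then lets us assume
\[
2\le p<n/2 .
\]
Put $c_j=\frac m2-j$ and $\kappa_j=j(m-j)$. Then
\begin{equation}\label{shift}
c_j^2=\tfrac{m^2}4-\kappa_j,\qquad c_{p-1}^2-c_p^2=\kappa_p-\kappa_{p-1}=n-2p>0 .
\end{equation}
By \cite{IT}, the eigenvalues on the coexact $j$-forms of the unit sphere $S^n$ form the set
\[
\Sigma_j=\left\{\nu^2-c_j^2:\ \nu=\tfrac m2+1,\tfrac m2+2,\dots\right\}.
\]
Hence on a closed manifold $N_0$ of constant curvature $1$ the coexact $p$-eigenvalues lie in $\Sigma_p$ and the exact ones lie in $\Sigma_{p-1}$. These are the channels \eqref{channels}. The two sets are disjoint, because distinct values of $\nu^2$ differ by more than $n$.

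For the rest of this section we assume:
\begin{equation}\tag{H}\label{H}
\parbox{0.8\textwidth}{Apart from finitely many eigenvalues, $\Delta_p$ has the same spectrum, with multiplicities, on $N$ and on $N_0$.}
\end{equation}
By Weyl's law, $N$ and $N_0$ have the same dimension and volume.

\begin{defn}
Let $\Pi$ be the spectral projection of $\Delta_p$ on $N$ for the set $\Sigma_{p-1}$, and let $\Pi_{\rm ex}$ be the projection onto exact $p$-forms. We say that \emph{the channels separate} if $\Pi-\Pi_{\rm ex}$ has finite rank.
\end{defn}

\subsection{The wave group at time $2\pi$}

Let $V$ be a Euclidean space and $\Lambda V$ its complexified exterior algebra. Write $\varepsilon_i$ and $\iota_i$ for exterior and interior multiplication by the vectors of an orthonormal basis. Let $\cB_k(V)$ be the complex span of the products of at most $k$ derivations $\varepsilon_i\iota_j$, including the identity. Let $\cU_k(V)\subset\cB_k(V)$ be defined in the same way from the derivations $\varepsilon_i\iota_j-\varepsilon_j\iota_i$. The space $\cU_k$ is invariant under conjugation by $O(V)$, and its elements commute with the Hodge star.

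Define $A$ to act on the $\lambda$-eigenspace of $\Delta$ by the point of $\frac m2+\Z$ nearest to $\sqrt\lambda$, taking the larger point in case of a tie. Put $Q=\Delta-A^2$. For $(x,\xi)\in S^*N$ we use the splitting
\begin{equation}\label{split}
\Lambda T_x^*N=\Lambda\xi^\perp\oplus\xi\wedge\Lambda\xi^\perp .
\end{equation}
The projections onto the two summands are the principal symbols of the projections onto coexact and exact forms.

\begin{prop}\label{symbol}
The geodesic flow of $N$ has period $2\pi$, and $Q$ is a classical pseudodifferential operator of order zero. With respect to \eqref{split} its principal symbol is $q\oplus q$, where $q(x,\xi)\in\cB_2(\xi^\perp)$ is Hermitian and commutes with the Hodge star of $\xi^\perp$.
\end{prop}

\begin{proof}
Let $P=\sqrt\Delta$ and $W=e^{-2\pi iP}$. We use Egorov's theorem for forms \cite{JS}: conjugation by $e^{-itP}$ preserves classical pseudodifferential operators, and it moves principal symbols by the geodesic flow and by parallel transport.

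By \eqref{H}, $W-(-1)^m$ is compact on $p$-forms. So conjugation by $W$ fixes all principal symbols in degree $p$. Scalar symbols show that the flow has period $2\pi$. Matrix symbols then show that the holonomy $\tau$ along a geodesic of length $2\pi$ acts on $\Lambda^p$ by a scalar. Thus $\tau$ preserves every $p$-plane, and $\tau=\pm I$. It fixes the velocity, so $\tau=I$.

We now determine the form of the next symbol, on all degrees at once. Use local coordinates, local orthonormal coframes and left quantization. In the Weitzenb\"ock formula the connection matrices lie in $\cU_1$ and the curvature term lies in $\cU_2$. Hence the terms of degree $2,1,0$ in the symbol of $\Delta$ lie in $\cU_0,\cU_1,\cU_2$. Solving $P^2=\Delta$ term by term, we find that $P$ has symbol
\[
|\xi|+p_0+p_{-1}+\cdots,\qquad p_0\in\cU_1,\quad p_{-1}\in\cU_2 .
\]

Fix $(x,\xi)\in S^*N$. Let $P^0=\sqrt{\Delta_0}$ act componentwise on $C^\infty(N;\Lambda\C^n)$. Let $G(0)$ map this space to forms by means of an orthonormal coframe near $x$, multiplied by a cutoff equal to $1$ near $x$. By Egorov's theorem for $P\oplus P^0$,
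\[
G(t)=e^{-itP}G(0)e^{itP^0}
\]
is a classical pseudodifferential operator, with symbol $g_0+g_{-1}+\cdots$. Near the trajectory of $(x,\xi)$, $g_0$ is the map induced on the exterior algebra by the parallel transported coframe. Therefore its derivatives of order $k$ lie in $\cU_kg_0=g_0\,\cU_k$.

The terms of degree $0$ and $-1$ in $i\partial_tG=PG-GP^0$ give
\[
\mathcal Tg_0=0,\qquad \mathcal Tg_{-1}=f,\qquad
\mathcal T=\partial_t+H_{|\xi|}+i(p_0-p_0^0),
\]
where $H_{|\xi|}$ is the Hamilton field and $p^0_0$ is the scalar term of degree zero of $P^0$. The source $f$ is a linear combination, with scalar coefficients, of $p_{-1}g_0$, of the products $\partial_{\xi_j}p_0\,\partial_{x_j}g_0$, and of derivatives of $g_0$ of order at most two. So
\[
(\partial_t+H_{|\xi|})(g_0^{-1}g_{-1})=g_0^{-1}f\in\cU_2 .
\]
A change of coframe leaves $g_0^{-1}g_{-1}$ unchanged. A change of coordinates adds to $g_{-1}$ a scalar combination of the $\partial_\xi^2g_0$. Since $g_{-1}=0$ at $t=0$, it follows that $g_0^{-1}g_{-1}\in\cU_2$ along the whole trajectory.

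At $t=2\pi$ we have $g_0=\pm I$ in the original coframe; the sign accounts for the orientation bundle. Also $WG(0)=G(2\pi)e^{-2\pi iP^0}$, and the last factor is a scalar classical pseudodifferential operator because the flow is periodic \cite{DG}. So $W$ is pseudodifferential, with a principal symbol that is the same scalar in all degrees and a next symbol in $\cU_2$. Comparing with degree $p$, we get
\[
e^{-2\pi i(P-A)}=(-1)^mW=I+B,\qquad B\in\Psi^{-1},\quad \sigma_{-1}(B)\in\cU_2 .
\]
Off finitely many eigenspaces, $\|B\|<\frac12$ and $P-A=\frac i{2\pi}\log(I+B)$. Hence $Q=(P-A)(P+A)$ is classical of order zero, and $\sigma(Q)=\frac i\pi|\xi|\,\sigma_{-1}(B)\in\cU_2$.

Finally, $Q$ is a real function of $\Delta$, so it is self-adjoint and commutes with $d$ and $\delta$. Its symbol is therefore Hermitian and commutes with exterior and interior multiplication by $\xi$. This means that it equals $q\oplus q$. Write $\sigma(Q)$ with all $\varepsilon$'s to the left of all $\iota$'s, in a basis containing $\xi$, and compress to $\Lambda\xi^\perp$. This shows that $q\in\cB_2(\xi^\perp)$. On $\Lambda\xi^\perp$ we have $*=\pm\,\xi\wedge *_{\xi^\perp}$, so $q$ commutes with $*_{\xi^\perp}$.
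\end{proof}

\begin{prop}\label{ranks}
Put $\varpi=-(q+c_p^2)/(n-2p)$. There is an integer $r\ge0$ such that, at every point of $S^*N$, the restrictions of $\varpi$ to $\Lambda^p\xi^\perp$ and $\Lambda^{p-1}\xi^\perp$ are projections of ranks $r$ and $\binom m{p-1}-r$, respectively. If $r=0$, the channels separate.
\end{prop}

\begin{proof}
By \eqref{H} and \eqref{shift}, on $p$-forms we have $Q=-c_p^2-(n-2p)\Pi$ up to finitely many eigenspaces. So $\Pi$ is pseudodifferential, and its principal symbol on $\Lambda^p\xi^\perp\oplus\xi\wedge\Lambda^{p-1}\xi^\perp$ is $\varpi\oplus\varpi$. Both blocks are projections. Their ranks $r,r'$ are constant because $S^*N$ is connected.

By the local Weyl law, the eigenvalues in $\Sigma_{p-1}$ have density $(r+r')/\binom np$ in the spectrum. On $N_0$ they are the exact eigenvalues, whose density is $\binom m{p-1}/\binom np$. Hence $r+r'=\binom m{p-1}$. If $r=0$, then $\Pi$ and $\Pi_{\rm ex}$ have the same principal symbol. A compact difference of commuting projections has finite rank.
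\end{proof}

\subsection{Quadratic operators on the exterior algebra}

Let $\dim V=m$, and let $\cN=\sum\varepsilon_i\iota_i$, which acts on $\Lambda^j=\Lambda^jV$ by $j$. The monomials $\varepsilon_I\iota_J$ with $|I|=|J|\le k$ form a basis of $\cB_k$. Taking leading terms identifies $\cB_k/\cB_{k-1}$ with
\[
\Lambda^{k,k}=\Lambda^kV\otimes\Lambda^kV^*\subset\Lambda^{2k}(V\oplus V^*),
\]
equivariantly under $GL(V_\C)$. Composition becomes the wedge product, and $\cN$ becomes the standard symplectic form $\omega$.

We use two facts from linear Lefschetz theory. First, multiplication by $\omega^i$ is injective on $\Lambda^k(V\oplus V^*)$ when $k+i\le m$. Second, for $k\le m/2$ we have $\Lambda^{k,k}=\bigoplus_{l\le k}\omega^{k-l}\mathcal P_l$, where the primitive spaces $\mathcal P_l\subset\Lambda^{l,l}$ are pairwise inequivalent irreducible representations of $GL(V_\C)$.

\begin{lem}\label{affine}
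If $B\in\cB_2$ commutes with the Hodge star, then $\binom mj^{-1}\Tr(B|_{\Lambda^j})$ is an affine function of $\kappa_j$ for $0\le j\le m$.
\end{lem}

\begin{proof}
The normalized trace of $\varepsilon_I\iota_J$ is $0$ if $I\ne J$, and $\pm\binom j{|I|}/\binom m{|I|}$ if $I=J$. So the function is a polynomial of degree at most two in $j$. It is invariant under $j\mapsto m-j$.
\end{proof}

\begin{lem}\label{rigid}
Let $p\ge4$ and $m\ge2p+1$. Suppose that $\varpi\in\cB_2$ is Hermitian, commutes with the Hodge star, and is a projection on $\Lambda^{p-1}$ and on $\Lambda^p$. Then either $\varpi$ is scalar on each $\Lambda^j$, or $\varpi$ is a projection on all of $\Lambda V$.
\end{lem}

\begin{proof}
The operator $B=\varpi^2-\varpi\in\cB_4$ vanishes on $\Lambda^j$ for the four distinct degrees $j\in\mathcal J=\{p-1,p,m-p,m-p+1\}$. Identify $\mathcal P_l$ with the corresponding space of combinations of the $\varepsilon_I\iota_J$. By the Lefschetz decomposition and induction on the order,
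\[
B=\sum_{l=0}^4\ \sum_{i=0}^{4-l}\cN^iB_{l,i},\qquad B_{l,i}\in\mathcal P_l .
\]
The space $\mathcal P_l$ contains $\varepsilon_I\iota_J$ for disjoint $I,J$ of size $l$, and this operator is nonzero on $\Lambda^j$ when $l\le j\le m-l$. By irreducibility, $\mathcal P_l$ acts faithfully in those degrees. Since the $\mathcal P_l$ are inequivalent, we obtain
\[
\sum_i j^iB_{l,i}=0\qquad\text{for }j\in\mathcal J,\ l\le j\le m-l .
\]
For $l=4$, the degree $j=p$ gives $B_{4,0}=0$. For $l=1,2,3$ we have a polynomial of degree at most three with four zeros, so it vanishes. Therefore
\[
\varpi^2-\varpi=\lambda\prod_{j\in\mathcal J}(\cN-j)
\]
for a constant $\lambda$. If $\lambda=0$, the second alternative holds.

Suppose that $\lambda\ne0$, and let $H\in\Lambda^{2,2}$ be the leading term of $\varpi$. Then $H^2=\lambda\omega^4$. An element $L\in\mathfrak{gl}(V_\C)$ acts as a derivation and annihilates $\omega$, so $H\wedge L(H)=0$. Multiplying by $H$ gives $\omega^4\wedge L(H)=0$, and hence $L(H)=0$ because $m\ge8$. Thus $H$ is invariant, and it is a multiple of $\omega^2$. It follows that
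\[
\varpi=c\,\cN(m-\cN)+c'+D(h),
\]
where $c,c'$ are real and $D(h)$ is the derivation induced by a Hermitian matrix $h$.

Conjugation by the Hodge star takes $D(h)$ to $\Tr h-D(h^T)$. So $h^T=-h$, and the eigenvalues $h_1\le\dots\le h_m$ are symmetric about zero. If $h\ne0$, then $h_1+h_2<h_1+h_m<h_{m-1}+h_m$. Adding a fixed sum of $p-2$ of the other eigenvalues, we find three distinct eigenvalues of $\varpi$ on $\Lambda^p$. This is impossible, so $h=0$.
\end{proof}

\begin{prop}\label{separate}
If $p\ge4$, $n\ge2p+2$ and $n\ne3p+1$, then the channels separate.
\end{prop}

\begin{proof}
Apply Lemma~\ref{rigid} to the operator $\varpi$ of Proposition~\ref{ranks} at one point of $S^*N$. In the first alternative $r$ is $0$ or $\binom mp$. Since $r\le\binom m{p-1}<\binom mp$, we get $r=0$.

In the second alternative, let $\varpi'$ be the one of $\varpi$ and $1-\varpi$ that vanishes on $\Lambda^0$, and let $k$ be its rank on $\Lambda^1$. By Lemma~\ref{affine} its rank on $\Lambda^j$ is
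\[
\frac{k\,\kappa_j}{m(m-1)}\binom mj=k\binom{m-2}{j-1}.
\]
For $j=\lfloor m/2\rfloor$ we have $4\kappa_j>m(m-1)$, so $k\le3$. The ranks on $\Lambda^{p-1}$ and $\Lambda^p$ add up to $k\binom{m-1}{p-1}$. By Proposition~\ref{ranks} this sum is $\binom m{p-1}$ or $\binom mp$. Hence $k=m/(m-p+1)$ or $k=m/p$. The first number lies strictly between $1$ and $2$, and the second exceeds $2$. So $m=3p$, which was excluded.
\end{proof}

\subsection{Heat invariants of the two channels}

Let $S$, $\Ric$ and $\Rm$ be the scalar, Ricci and Riemann curvatures, and put
\begin{gather*}
I_0=\tfrac1{72}S^2-\tfrac1{180}|\Ric|^2+\tfrac1{180}|\Rm|^2,\qquad
I_1=-\tfrac16S^2+\tfrac12|\Ric|^2-\tfrac1{12}|\Rm|^2,\\
I_2=\tfrac12S^2-2|\Ric|^2+\tfrac12|\Rm|^2 .
\end{gather*}
Patodi's formula \cite{Pat} states that
\begin{multline}\label{patodi}
(4\pi t)^{n/2}\Tr e^{-t\Delta_j}=\int_N\Big[\tbinom nj+t\Big(\tfrac16\tbinom nj-\tbinom{n-2}{j-1}\Big)S\\
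+t^2\Big(\tbinom njI_0+\tbinom{n-2}{j-1}I_1+\tbinom{n-4}{j-2}I_2\Big)\Big]+O(t^3).
\end{multline}
The heat trace on coexact $j$-forms is
\begin{equation}\label{theta}
\Theta_j(t)=\sum_{i\le j}(-1)^{j-i}\big(\Tr e^{-t\Delta_i}-\dim\ker\Delta_i\big).
\end{equation}
Summing the binomial coefficients, we obtain
\begin{multline}\label{coexact}
\frac{(4\pi t)^{n/2}}{\binom mj}\,\Theta_j(t)=\int_N\Big[1+t\Big(\frac16-\frac{\kappa_j}{m(m-1)}\Big)S\\
+t^2\Big(I_0+\frac{\kappa_j}{m(m-1)}I_1+\frac{\kappa_j(\kappa_j-m+1)}{m(m-1)(m-2)(m-3)}I_2\Big)\Big]+o(t^2).
\end{multline}
Here we used $n\ge5$, which makes bounded terms in $\Theta_j$ negligible.

Suppose that $N$ and $N_0$ have the same volume and total scalar curvature. Let $\mathsf s$, $\mathsf e$, $\mathsf w$ be the squared $L^2$ norms on $N$ of $S-n(n-1)$, of the trace-free Ricci tensor, and of the Weyl tensor. The integrals of $S^2$, $|\Ric|^2$ and $|\Rm|^2$ over $N$ exceed those over $N_0$ by
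\begin{equation}\label{excess}
\mathsf s,\qquad \mathsf e+\frac{\mathsf s}n,\qquad \mathsf w+\frac{4\,\mathsf e}{n-2}+\frac{2\,\mathsf s}{n(n-1)},
\end{equation}
respectively. These numbers are nonnegative, and they all vanish only if $N$ has constant curvature $1$.

\begin{defn}\label{def:exc}
For $2\le p\le n-2$ and $2p\ne n$, put $K=p(n-p)$ and
\begin{gather*}
a=\frac K{(n-1)(n-2)},\qquad b=\frac{K-n+1}{(n-3)(n-4)},\\
X=60ab+12b-\tfrac53,\qquad Y=30ab-6b+\tfrac16,\qquad Z=60ab-36b+\tfrac{13}3,\\
Y_0=nY-X,\qquad Z_0=(n-1)(n-2)Z-4(n-1)Y+2X .
\end{gather*}
The pair $(n,p)$ is \emph{exceptional} if $X$, $Y_0$ and $Z_0$ are all nonnegative.
\end{defn}

This condition is symmetric under $p\mapsto n-p$. The exceptional pairs are located in Lemma~\ref{locate}.

\begin{prop}\label{heat}
If the channels separate and $(n,p)$ is not exceptional, then $N$ has constant curvature $1$.
\end{prop}

\begin{proof}
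The exact $p$-eigenvalues are the coexact $(p-1)$-eigenvalues. So for $j=p-1$ and for $j=p$, the traces $\Theta_j$ of $N$ and $N_0$ differ by a bounded function. Since $\kappa_{p-1}\ne\kappa_p$, the coefficient of $t$ in \eqref{coexact} shows that the total scalar curvatures agree.

Let $x_i=\int_NI_i-\int_{N_0}I_i$. The coefficient of $t^2$ shows that the polynomial
\[
\kappa\mapsto x_0+\frac{\kappa}{m(m-1)}x_1+\frac{\kappa(\kappa-m+1)}{m(m-1)(m-2)(m-3)}x_2
\]
vanishes at $\kappa_{p-1}$ and $\kappa_p$. These two numbers have sum $2K-n$ and product $K(K-n+1)$. Hence $x_0=ab\,x_2$ and $x_1=-2b\,x_2$. Inverting the linear system that defines $I_0,I_1,I_2$, we find that the three numbers \eqref{excess} equal $x_2X$, $x_2Y$ and $x_2Z$. Equivalently,
\[
\mathsf s=x_2X,\qquad n\,\mathsf e=x_2Y_0,\qquad (n-1)(n-2)\,\mathsf w=x_2Z_0 .
\]

If $x_2>0$, then $(n,p)$ is exceptional. If $x_2<0$, then $X\le0$ and $Z\le0$, and the latter gives $b\ge\frac{13}{108}$. We have $a/b=\frac12$ for $n=5$, and $a/b\ge\frac{(n-3)(n-4)}{(n-1)(n-2)}\ge\frac3{10}$ for $n\ge6$. So $ab>\frac1{360}$, and $3X+Z=240ab-\frac23>0$, a contradiction. Thus $x_2=0$ and $\mathsf s=\mathsf e=\mathsf w=0$.
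\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As explained above, we may assume $p<n/2$, so that $p\ge4$ and $n\ge2p+2$. If $n\ne3p+1$, combine Propositions~\ref{separate} and~\ref{heat}.

If $n=3p+1$, the classical argument applies. Put
\[
u=\frac{\binom{n-2}{p-1}}{\binom np}=\frac{2p+1}{3(3p+1)}\in\Big(\frac29,\frac3{13}\Big],\qquad
v=\frac{\binom{n-4}{p-2}}{\binom{n-2}{p-1}}=\frac{2p(p-1)}{(3p-1)(3p-2)}\in\Big[\frac{12}{55},\frac29\Big).
\]
Since $u\ne\frac16$, the total scalar curvatures agree by \eqref{patodi}. The coefficients of $S^2$, $|\Ric|^2$ and $|\Rm|^2$ in $I_0+uI_1+uvI_2$ are
\[
\tfrac1{72}-u\big(\tfrac16-\tfrac v2\big)\ge\tfrac1{72}-\tfrac{19}{1430},\qquad
u\big(\tfrac12-2v\big)-\tfrac1{180}>\tfrac1{81}-\tfrac1{180},\qquad
\tfrac1{180}+u\big(\tfrac v2-\tfrac1{12}\big).
\]
All three are positive, so the numbers \eqref{excess} vanish.
\end{proof}

\section{Results}

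\subsection{Statement of the main theorem}

The following is our main result.

\begin{theo}\label{main}
Let $4\le p\le n-4$ and $|n-2p|\ge2$, and suppose that $(n,p)$ is not exceptional. Let $N_0$ be a closed connected $n$-manifold of constant curvature $1$, and let $N$ be any closed connected Riemannian manifold. If the Hodge Laplacians on $p$-forms of $N$ and $N_0$ have the same spectrum with multiplicities, apart from finitely many eigenvalues, then $N$ is $n$-dimensional and has constant curvature $1$.
\end{theo}

Other positive values of the curvature follow by scaling. One cannot conclude in general that $N$ is isometric to $N_0$, because there are non-isometric lens spaces which are isospectral in all degrees \cite{LMR}. For the sphere there is no such ambiguity.

\begin{cor}\label{fixedp}
For every $(n,p)$ as in Theorem~\ref{main}, the round sphere $S^n$ is determined up to isometry by its spectrum on $p$-forms, among all closed connected Riemannian manifolds. In particular this holds whenever $p\ge4$ and $n>5p$, and whenever $p\ge4$ and $2p+2\le n\le4p$.
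\end{cor}

\begin{proof}
A space form of curvature $1$ with the volume of $S^n$ is $S^n$. If $n\ge5p+1$, then $6p(n-p)\le n^2-n$. If $2p\le n\le4p$, then $6p(n-p)\ge\frac98n^2\ge n^2+\frac n4+1$. In both cases $(n,p)$ is not exceptional, by Lemma~\ref{locate}.
\end{proof}

\subsection{The round sphere in the remaining degrees}

\begin{theo}\label{sphere}
Let $2\le p\le n-2$ and $2p\ne n$, and suppose that $(n,p)$ is not exceptional. Let $N$ be a closed connected Riemannian manifold with the same spectrum on $p$-forms as the unit sphere $S^n$. If $n$ is even and $\min(p,n-p)\le3$, assume also that $N$ is homeomorphic to a sphere. Then $N$ is isometric to $S^n$.
\end{theo}

By Corollary~\ref{fixedp} and duality, it remains to treat $p<n/2$ with $p\in\{2,3\}$ or $n=2p+1$. We assume this for the rest of the section, and we mark quantities on $S^n$ by a circle. In these cases $6p(n-p)\ne n(n-1)$. So \eqref{patodi} shows that $N$ has the volume and the total scalar curvature of $S^n$.

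We use three results on a closed manifold $M$ whose geodesics have a common period.
\begin{enumerate}
\item The universal cover of $M$ is compact and has the integral cohomology ring of a compact rank one symmetric space (Bott--Samelson; see \cite[Chapter~7]{Be} and \cite{RW}).
\item If $M$ is homeomorphic to $S^n$ and $n\ge4$, then all its geodesics have the same least period $T$ (Radeschi--Wilking \cite{RW}).
\item In the situation of (2), $\Vol M=(T/2\pi)^n\Vol S^n$ (Weinstein \cite{W74}, Yang \cite{Ya}).
\end{enumerate}

\begin{lem}\label{zoll}
The manifold $N$ is homeomorphic to $S^n$, and all its geodesics have least period $2\pi$.
\end{lem}

\begin{proof}
The universal cover $\widetilde N$ is homeomorphic to $S^n$. For even $n$ this is assumed. For odd $n$ it follows from Proposition~\ref{symbol}, (1) and the Poincar\'e conjecture in dimensions $n\ge5$. By (2) and (3), its geodesics have least period $T$ with $(T/2\pi)^n=|\pi_1(N)|$. In particular $T\ge2\pi$.

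The time-$2\pi$ geodesic flow of $\widetilde N$ covers the identity, so it is induced by a deck transformation $\gamma$. If $\gamma=1$, then $T=2\pi$ and $\pi_1(N)$ is trivial, as required.

Suppose that $\gamma\ne1$. Reversing a geodesic shows that $\gamma^2=1$, and hence $T=4\pi$. At a point $x$ which minimizes $d(x,\gamma x)$, a shortest segment from $x$ to $\gamma x$ lies on a $\gamma$-invariant geodesic. This geodesic has period $2d(x,\gamma x)$, so the minimum is at least $2\pi$. Thus every geodesic segment of length $2\pi$ is minimizing. We now use Green's averaging argument \cite{Gr}. Apply the second variation formula to the fields $\sin(t/2)E$, with $E$ parallel and normal, sum over an orthonormal frame, and integrate over the unit tangent bundle. This bounds the mean scalar curvature by $n(n-1)/4$. But the mean scalar curvature is $n(n-1)$.
\end{proof}

For $\nu\in\frac m2+\Z$ let $E_\nu$ be the spectral projection of $A$. The next lemma is the argument of Colin de Verdi\`ere \cite{CdV}.

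\begin{lem}\label{poly}
Let $B$ be a classical pseudodifferential operator of order zero on forms. Then $\Tr(BE_\nu)\sim\sum_{i\ge0}b_i\nu^{m-i}$ as $\nu\to\infty$, and $b_0$ is $2/m!$ times the mean of $\Tr\sigma(B)$ over $S^*N$. If $B$ is a projection commuting with $\Delta$, then $\Tr(BE_\nu)$ is a polynomial in $\nu$ for large $\nu$.
\end{lem}

\begin{proof}
By Lemma~\ref{zoll} and \cite{DG}, the distribution $\Tr(Be^{-itA})=\sum_\nu\Tr(BE_\nu)e^{-it\nu}$ is singular only on $2\pi\Z$, and its singularity at $0$ is classical. This gives the expansion of its Fourier coefficients, with $b_0=(2\pi)^{-n}\int_{S^*N}\Tr\sigma(B)$. We have $(2\pi)^{-n}\Vol(S^n)\Vol(S^{n-1})=2/m!$. For a commuting projection, the finite differences of order $m+1$ are integers and tend to zero, so they eventually vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
By Propositions~\ref{ranks} and~\ref{heat}, it suffices to show that $r=0$.

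\smallskip
\emph{The case $p=2$, and the case $p=3$ with $n\ge8$.}
Let $M_j(\nu)$ be the dimension of the space of coexact $j$-forms in the range of $E_\nu$. Let $e_j-c_j^2$ be the mean over $S^*N$ of the normalized trace of $q$ on $\Lambda^j\xi^\perp$. On $S^n$ we have $e_j=0$. Since $Q$ is bounded and commutes with $A$, we have $e^{-t\Delta}=e^{-tA^2}(1-tQ+O(t^2))$. So Lemma~\ref{poly} gives
\[
\Theta_j-\Theta_j^\circ=\sum_\nu e^{-t\nu^2}\Big(M_j(\nu)-M_j^\circ(\nu)-\frac{2t}{m!}\binom mje_j\nu^m\Big)+o(t^{1-n/2}).
\]
By \eqref{coexact}, the left side is $o(t^{1-n/2})$. Also $\sum_\nu\nu^ie^{-t\nu^2}\sim\frac12\Gamma(\frac{i+1}2)t^{-(i+1)/2}$. Hence the polynomial $M_j-M_j^\circ$ has degree at most $m-2$, and its coefficient of $\nu^{m-2}$ is $\frac{m-1}{m!}\binom mje_j$. Its finite difference of order $m-2$ is an integer, so $\frac1m\binom mje_j\in\Z$. For $j=0,1$ this says that
\begin{equation}\label{int}
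e_0\in m\Z,\qquad e_1\in\Z .
\end{equation}

Put $\vartheta=r/\binom m{p-1}\in[0,1]$. By Proposition~\ref{ranks},
\[
e_{p-1}=(n-2p)\vartheta,\qquad e_p=-(n-2p)\frac{p\,\vartheta}{n-p}.
\]
By Lemma~\ref{affine} and \eqref{shift}, $e_j$ is affine in $\kappa_j$. Therefore
\[
e_j=p(n-2)\vartheta-\frac{n\vartheta}{n-p}\,\kappa_j ,
\]
and \eqref{int} shows that
\[
z=\frac{p(n-2)\vartheta}{n-1}\qquad\text{and}\qquad z'=\frac{n(n-2)\vartheta}{n-p}
\]
are integers.

For $p=2$ we have $z=2r(n-2)/(n-1)^2$, so $(n-1)^2$ divides $2r$. Since $r\le n-1$, we get $r=0$.

For $p=3$ we have $z=6r/(n-1)^2<3$ and $z'=zn(n-1)/(3(n-3))$. Suppose that $r>0$, so that $z\in\{1,2\}$. Then $n-3$ divides $6z$, which leaves $n=9$ and $n=15$. In neither case is $r=z(n-1)^2/6$ an integer.

\smallskip
\emph{The case $n=2p+1$.}
Here $\Sigma_p$ and $\Sigma_{p-1}$ consist of the numbers $\nu^2$ and $\nu^2-1$ with integers $\nu\ge p+1$. For $\nu\ge1$, let $f(\nu)$ be the multiplicity of $\nu^2$ on exact $p$-forms, and let $g(\nu)$ be the multiplicity of $\nu^2-1$ on coexact $p$-forms. Both vanish for $1\le\nu\le p$. By Proposition~\ref{ranks} and Lemma~\ref{poly}, for large $\nu$ they agree with polynomials $\tilde f,\tilde g$ of degree at most $2p$, whose coefficient of $\nu^{2p}$ is $\rho=2r/m!$. Isospectrality gives
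\[
\Theta_p-\Theta_p^\circ=e^t\sum_{\nu\ge1}g(\nu)e^{-t\nu^2}-\sum_{\nu\ge1}f(\nu)e^{-t\nu^2}.
\]
The dimension is odd and $N$ has the Betti numbers of $S^n$. So by \eqref{theta}, the expansion of the left side contains no integer power of $t$. Lemma~\ref{thetalem} now determines all zeros of the two polynomials:
\[
\tilde f(\nu)=\rho\prod_{i=1}^p(\nu^2-i^2),\qquad \tilde g(\nu)=\rho\,\nu^2\prod_{i=2}^p(\nu^2-i^2).
\]
It also gives $\tilde g(1)=\frac12\tilde f(0)$. If $\rho>0$, these two numbers are nonzero and have opposite signs. Hence $r=0$.
\end{proof}

\section{Discussion}\label{sec:disc}

The shifts in \eqref{channels} do not affect the principal symbol of the wave group, but they suffice to tell the two channels apart from the eigenvalues. The spectrum in one degree then gives two independent third heat coefficients, and these are enough in ranges where a single coefficient is indefinite.

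We do not settle every degree. For $p=0,n/2,n$ there is effectively one channel, and our method gives no new heat invariant. In particular we say nothing new about the spectrum on functions. The degrees $1$ and $n-1$ are not treated here. For an exceptional pair, such as $(19,4)$, the two channels give two equations which still have a nonzero solution with $\mathsf s,\mathsf e,\mathsf w\ge0$; we know of no manifold realizing it. In the degrees $2$, $3$ and $(n-1)/2$ and their duals we treat only the sphere. There, in even dimensions, we need the topological assumption of Theorem~\ref{sphere}.

\section{Appendix}

\subsection{The exceptional pairs}

\begin{lem}\label{locate}
If $2\le p<n/2$ and $(n,p)$ is exceptional, then either \eqref{window} holds or $(n,p)$ is $(11,2)$ or $(16,2)$. For each $n$ there is at most one such $p$.
\end{lem}

\begin{proof}
Regard $K$ as a real variable. The quantities $Y_0$ and $Z_0$ are convex quadratic polynomials in $K$, and $X$ is increasing where $b\ge0$. With $\beta=6b-1$ and $\mu=30(n-2)b(6a-1)$, the definitions read
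\[
6Y_0=\mu-(n+22)\beta-12,\qquad 3Z_0=(n-3)\big(\mu-(13n-2)\beta\big)+12 .
\]

At $6K=n^2+\frac n4+1$ and at $4K=n^2-1$, the values of $3Z_0$ are
\[
-\frac{43n+92}{16(n-1)}\qquad\text{and}\qquad 12-\frac{(n-3)(11n^2+36n+85)}{4(n-4)} .
\]
Both are negative. Since $4p(n-p)\le n^2-1$, convexity gives the upper bound in \eqref{window}.

At $6K=n^2-n$ and at $b=\frac1{12}$ we have, respectively,
\[
6Y_0=-\frac{2(n-12)(n+2)}{(n-3)(n-4)},\qquad
X=\frac{2Y_0}{n-2}=-\frac{(3n-1)(n-16)}{12(n-1)(n-2)} .
\]
Let $n\ge16$ and $6K\le n^2-n$. Then $X<0$ if $b<\frac1{12}$, and $Y_0<0$ if $b>\frac1{12}$. If $b=\frac1{12}$, then $X<0$ unless $n=16$, in which case $p=2$. For $n\le15$, the inequality $6p(n-p)\le n^2-n$ forces $p=2$ and $n\ge11$. Then
\[
Y_0=\frac{(n-16)(n^2-15n+38)}{6(n-1)(n-4)},
\]
which is negative for $12\le n\le15$. This proves the first assertion.

If $p$ satisfies \eqref{window}, then $(n-2p)^2=n^2-4K>n^2/4$. Lowering $p$ by one therefore lowers $6K$ by more than $3n$, which exceeds the length of the interval in \eqref{window}. So at most one $p<n/2$ satisfies \eqref{window}. For $n=11$ and $n=16$ none does.
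\end{proof}

\subsection{Theta series}

\begin{lem}\label{thetalem}
Let $f,g$ be functions on the positive integers which agree for large $\nu$ with polynomials $\tilde f,\tilde g$. Suppose that the asymptotic expansion of
\begin{equation}\label{series}
e^t\sum_{\nu\ge1}g(\nu)e^{-t\nu^2}-\sum_{\nu\ge1}f(\nu)e^{-t\nu^2},\qquad t\downarrow0,
\end{equation}
contains no integer power of $t$. Then $\tilde f$ and $\tilde g$ are even, $f=\tilde f$ for $\nu\ge1$, $g=\tilde g$ for $\nu\ge2$, and
\[
\tilde g(0)=0,\qquad \tilde g(1)-g(1)=\tfrac12\tilde f(0).
\]
\end{lem}

\begin{proof}
The Mellin transform gives the standard expansion
\[
\sum_{\nu\ge1}\nu^ie^{-t\nu^2}\sim\tfrac12\Gamma\big(\tfrac{i+1}2\big)t^{-(i+1)/2}+\sum_{l\ge0}\gamma_{i,l}t^l,\qquad
\gamma_{i,l}=\frac{(-1)^l\zeta(-2l-i)}{l!}.
\]
For even $i$ all $\gamma_{i,l}$ vanish, except $\gamma_{0,0}=-\frac12$. For odd $i$,
\[
\gamma_{i,l}=(-1)^{(i+1)/2}\,\frac{2\,(2l+i)!}{l!\,(2\pi)^{2l+i+1}}\,\zeta(2l+i+1).
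\]
This grows factorially in $l$. Moreover $\gamma_{i,l-1}/\gamma_{i,l}=\pi^2/l+O(l^{-2})$, and $\gamma_{i-2,l}/\gamma_{i,l}=O(l^{-2})$ for $i\ge3$.

Suppose that $i$ is the largest odd degree occurring in $\tilde f$ or $\tilde g$, with coefficients $\tilde f_i$ and $\tilde g_i$. The finitely many values of $f-\tilde f$ and $g-\tilde g$, and the negative powers of $t$, contribute $O(C^l/l!)$ to the coefficient of $t^l$ in \eqref{series}. This coefficient is therefore
\[
\gamma_{i,l}\big(\tilde g_i-\tilde f_i+\pi^2\tilde g_i/l+O(l^{-2})\big).
\]
It vanishes for all $l$, so $\tilde f_i=\tilde g_i=0$. Hence both polynomials are even.

The integer powers in \eqref{series} now form the Taylor series of the finite sum
\[
\sum_{\nu\ge1}(g-\tilde g)(\nu)\,e^{-t(\nu^2-1)}-\tfrac12\tilde g(0)\,e^t-\sum_{\nu\ge1}(f-\tilde f)(\nu)\,e^{-t\nu^2}+\tfrac12\tilde f(0).
\]
So this sum vanishes identically. Its exponents are distinct, except that the term $\nu=1$ of the first sum is constant. Comparing coefficients proves the lemma.
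\end{proof}

\end{document}
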